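\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\title[Crack growth in perfectly plastic bodies]{Quasistatic crack growth in perfectly plastic bodies:\\ existence in $GBD$ and growth by jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\Rdsym}{\mathbb{R}^{d\times d}_{\rm sym}}
\newcommand{\hd}{\mathcal{H}^{d-1}}
\newcommand{\hzero}{\mathcal{H}^{0}}
\newcommand{\Ld}{\mathcal{L}^d}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dd}{\,{\rm d}}
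\newcommand{\wto}{\rightharpoonup}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}

\begin{document}

\begin{abstract}
We study the model of Dal Maso and Toader for quasistatic crack growth in a linearly elastic--perfectly plastic body. Displacements are vector-valued, the dimension is arbitrary, and neither the path nor the topology of the cracks is restricted. The plastic strain is defined through the matrix-valued measure carried by a function of generalised bounded deformation. We prove that evolutions exist for a class of yield criteria containing that of Rankine, and that the main hypothesis on the criterion is necessary for the lower semicontinuity of the incremental problems. For all bounded yield sets, and also for those of von Mises and Tresca, we then prove that in every evolution the crack grows only by jumps. The area created is the sum of the elastic energies of the jumps in time of the elastic strain.
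\end{abstract}

\maketitle

\section{Introduction}

The space $GBD$ of {\it functions of generalised bounded deformation}, due to Dal Maso \cite{DM}, is the natural energy space for fracture problems in linearised elasticity whose bulk energy grows linearly and whose surface energy is bounded. Its elements need not have a distributional strain. Dal Maso and Donati \cite{DD} proved that they nevertheless carry a measure with values in the symmetric matrices, which has an absolutely continuous part, a Cantor part, and a jump part. Their motivation was the study of {\it cohesive} energies without the {\it anti-plane} hypothesis. These energies come from an evolution problem, the growth of cracks in a {\it linearly elastic--perfectly plastic} body, and the space used in the anti-plane case was introduced in \cite{DTspace} to solve a single time step of it. This evolution problem is the subject of the present paper.

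The model was proposed by Dal Maso and Toader \cite{DT10}. It combines the variational theories of brittle fracture \cite{FM} and of perfect plasticity \cite{DDM}. A body $\Omega\subset\Rd$ is driven by a boundary displacement $w(t)$, $t\in[0,T]$. Its state consists of a crack $\Gamma(t)$, a displacement $u(t)$, and a splitting
\begin{equation}\label{intro:split}
Eu(t)=e(t)+p(t)\quad\text{outside }\Gamma(t)
\end{equation}
of the strain into an elastic part $e(t)\in L^2$ and a plastic part $p(t)$, which is a measure. The stored energy is $Q(e)=\frac12\int_\Omega\mathbb{C}e:e\dd x$. Plastic flow dissipates energy through the support function $H$ of the {\it yield set} $K$, and a new crack dissipates its area. A {\it quasistatic evolution} is required to satisfy three conditions (see Definition \ref{def:evol}):
\begin{enumerate}
\item[(a)] the crack increases with time;
\item[(b)] at no time can the elastic energy be lowered by more than the energy dissipated in doing so;
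\item[(c)] the work of the boundary displacement equals the increment of $Q$ plus the dissipated energy.
\end{enumerate}

Existence was proved in \cite{DT10} for $d=2$, under an {\it a priori} bound on the number of connected components of the cracks. For unrestricted cracks the available results concern the anti-plane case, where $u$ is scalar: the incremental problem is solved in \cite{DTspace}, and the evolution problem is solved in \cite{DThard} in the presence of hardening. For comparison, evolutions with unrestricted cracks and without plasticity were obtained in \cite{FL} for anti-plane shear, in \cite{FS} for planar linearised elasticity, and recently in \cite{CF} for a scalar cohesive model with an activation threshold.

A second question is how such cracks grow. Rice \cite{Rice} observed that a crack advancing continuously in a perfectly plastic body leaves no energy available for the creation of new surface. Dal Maso and Toader proved that the length of the crack is indeed a pure jump function of time in two planar models with a prescribed crack path: an anti-plane model with plastic slip confined to a segment \cite{DTjerky} (see also \cite{DH}), and a model for pressure-sensitive materials \cite{DTpure}.

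We address both questions for vector-valued displacements, in every dimension $d\ge2$, and for arbitrary rectifiable cracks of finite area. The measure of \cite{DD} gives a meaning to \eqref{intro:split} in this generality. Our first main result (Theorem \ref{thm:exist}) is that {\it a quasistatic evolution exists for every loading and every stable initial state} when $K$ is the Rankine set
\begin{equation}\label{Rankine}
K_R:=\{\sigma\in\Rdsym:|\sigma\nu|\le1\text{ for every }\nu\in\Sd\}.
\end{equation}
More generally, this holds whenever $K$ is stable under the removal of a principal stress and
\begin{equation}\label{intro:R}
H(z\odot\nu)=|z||\nu|\quad\text{for every }z,\nu\in\Rd.
\end{equation}
Up to a multiplicative constant, \eqref{intro:R} is necessary for the lower semicontinuity of the incremental problems (Proposition \ref{prop:necessary}). It fails for the criteria of von Mises and Tresca, for which we do not decide whether evolutions always exist.

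Our second main result (Theorem \ref{thm:jump}) needs neither of these hypotheses. It holds for all bounded yield sets and for the pressure-insensitive ones, such as those of von Mises and Tresca. It states that {\it in every quasistatic evolution the area of the crack is a pure jump function of time}, and that
\begin{equation}\label{intro:formula}
\hd(\Gamma(T)\setminus\Gamma(0))=\sum_{\tau\in[0,T]}Q\big(e(\tau+)-e(\tau-)\big).
\end{equation}
In particular, the crack cannot grow while the stress depends continuously on time. Since the competitors in (b) are not confined to a given path, this theorem does not formally contain those of \cite{DTjerky,DTpure}.

Let us outline the existence proof, which is based on time discretisation \cite{MR}. The first obstacle is that the discrete cracks $\Gamma_n(t)$ may form a fine sieve, covering a fraction $\theta\in(0,1)$ of a limit surface. Slip along this surface would cost only $1-\theta$ per unit, and the limit would not solve the model. We exclude this in Proposition \ref{prop:nosieve}. A pointwise Gronwall argument shows that $\theta$ can leave $0$ only by a jump, and a jump to a value in $(0,1)$ would place a minimiser on a concave corner of the energy.

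The second obstacle is the passage to the limit in (b), for which the jumps of a competitor must be transferred onto $\Gamma_n(t)$. In the scalar case this is done with the coarea formula \cite{FL}, which is not available for the symmetric gradient. We replace it by a geometric result (Theorem \ref{thm:flat}): a crack of almost minimal area, across which a displacement can jump with almost no strain, contains most of a Lipschitz graph. Thus, as in \cite{CF}, sharp information on the area of the cracks is obtained before stability and is used to prove it.

The proof of \eqref{intro:formula} rests on two facts. Every new portion of crack opens by a definite amount, since otherwise half of it could be closed by a cheap incompressible plastic flow. On the other hand, near a typical point of the final crack, the openings produced in all time steps are simultaneously close to rigid motions. These facts are incompatible with continuous growth.

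Section \ref{sec:prel} collects the tools we need, and Section \ref{sec:model} contains the model and the precise statements. The incremental problem is studied in Section \ref{sec:lsc}, and the geometric result in Section \ref{sec:flat}. The two main theorems are proved in Sections \ref{sec:exist} and \ref{sec:jump}.

\section{Notation and preliminary results}\label{sec:prel}

Throughout, $d\ge2$ and $U\subset\Rd$ is a bounded connected open set with Lipschitz boundary. The letter $C$ denotes constants that may change from line to line. Matrices carry the Euclidean norm, so that the symmetric tensor product satisfies $|z||\nu|\le\sqrt2|z\odot\nu|$. We identify $\eta\in L^1$ with the measure $\eta\Ld$. Weak$^*$ convergence of measures on $U$ is understood in the dual of $C(\overline U)$. The measure of the unit ball of $\R^{d-1}$ is $\omega_{d-1}$, and $a\wedge b:=\min\{a,b\}$.

\medskip\noindent\textbf{Rectifiable sets and densities.}
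{\it Rectifiable} means Borel and countably $\hd$-rectifiable. On such a set $S$, with normal $\nu_S$, ``a.e.''\ refers to $\hd$, and inclusions between rectifiable sets are meant up to $\hd$-negligible sets. For a bounded positive measure $\alpha$ we put
\[
\Theta(\alpha,x):=\limsup_{r\to0}\frac{\alpha(B_r(x))}{\omega_{d-1}r^{d-1}}.
\]
At a.e.\ point of $S$ this is a finite limit, and $\Theta(\alpha,\cdot)\hd\mres S$ is the absolutely continuous part of $\alpha$ with respect to $\hd\mres S$ (see \cite[Chapter 2]{AFP}).

\medskip\noindent\textbf{Slicing.}
For $\xi\in\Sd$ let $\pi^\xi$ be the orthogonal projection onto $\Pi^\xi:=\xi^\perp$. For $y\in\Pi^\xi$ we write $A^\xi_y:=\{t:y+t\xi\in A\}$ for a set $A$, $u^\xi_y(t):=u(y+t\xi)\cdot\xi$ for a vector field $u$, and $\eta^\xi_y(t):=\eta(y+t\xi)\xi\cdot\xi$ for a matrix field $\eta$. Sets of lines with direction $\xi$ are measured by $\hd$ on $\Pi^\xi$. By the area formula,
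\begin{equation}\label{area}
\int_{\Pi^\xi}\sum_{t\in S^\xi_y}\varphi(y+t\xi)\dd\hd(y)=\int_S\varphi\,|\nu_S\cdot\xi|\dd\hd
\end{equation}
for every rectifiable set $S$ and every Borel function $\varphi\ge0$.

\medskip\noindent\textbf{Functions of generalised bounded deformation.}
A measurable function $u\colon U\to\Rd$ belongs to $GBD(U)$ if there is a bounded positive measure $\lambda$ on $U$ such that, for every $\xi\in\Sd$, almost every slice $u^\xi_y$ is locally $BV$ and
\[
\int_{\Pi^\xi}\Big(|D^du^\xi_y|(A^\xi_y)+\sum_{t\in A^\xi_y}|[u^\xi_y](t)|\wedge1\Big)\dd\hd(y)\le\lambda(A)
\]
for all Borel sets $A\subset U$. Here $D^d$ is the non-atomic part of the derivative. The least such measure is $\lambda_u$. We use the following facts.

By \cite{DM}, $GBD(U)$ is a vector space and the jump set $J_u$ is rectifiable. We set $[u]:=u^+-u^-$ on $J_u$ and $[u]:=0$ elsewhere. If $J_u$ is oriented so that $\nu_u\cdot\xi\ge0$, then for a.e.\ $y$ we have $[u^\xi_y](t)=[u](y+t\xi)\cdot\xi$ for all $t$. Moreover $\int_{J_u}|[u]|\wedge1\dd\hd<+\infty$ (see \cite{AT} and \cite[Section 2]{DD}).

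By \cite[Theorem 8.1 and Propositions 8.5 and 8.8]{DD} there is a measure $\mu^d_u:=\mu^a_u+\mu^c_u\in\mathcal{M}_b(U;\Rdsym)$, vanishing on sets that are $\sigma$-finite for $\hd$, such that
\[
\mu^d_u(A)\xi\cdot\xi=\int_{\Pi^\xi}D^du^\xi_y(A^\xi_y)\dd\hd(y)
\]
for every $\xi\in\Sd$ and every Borel set $A\subset U$.

If $O$ is open and $\hd(\partial O)<+\infty$, almost every line meets $\partial O$ in a finite set. Hence $\chi_Ou\in GBD(U)$ and $\mu^d_{\chi_Ou}=\mu^d_u\mres O$. This allows us to paste $GBD$ functions along $\partial O$.

\medskip\noindent\textbf{The strain outside a crack.}
Let $\Gamma\subset U$ be rectifiable, with $\hd(\Gamma)<+\infty$. We denote by $GBD(U;\Gamma)$ the space of those $u\in GBD(U)$ for which $[u]$ is integrable on $J_u\setminus\Gamma$, and we define
\[
E_\Gamma u:=\mu^d_u+([u]\odot\nu_u)\hd\mres(J_u\setminus\Gamma).
\]
By the facts above and \eqref{area}, $(E_\Gamma u)\xi\cdot\xi$ is the integral over $y$ of the measures $Du^\xi_y\mres(U\setminus\Gamma)^\xi_y$. Thus $E_\Gamma$ is linear and $\lambda_u\le|E_\Gamma u|+\hd\mres\Gamma$. If $E_\Gamma u=\eta+q$ with $\eta\in L^1$, then
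\begin{equation}\label{slice}
Du^\xi_y\mres(U\setminus\Gamma)^\xi_y=\eta^\xi_y+q^\xi_y,
\end{equation}
where the measures $q^\xi_y$ integrate to $q\xi\cdot\xi$. Their positive and negative parts integrate to those of $q\xi\cdot\xi$, by the uniqueness of disintegration \cite[Theorem 2.28]{AFP}.

\medskip\noindent\textbf{Rigid motions and compactness.}
A {\it rigid motion} is a map $a(x)=Ax+b$ with $A$ skew-symmetric. The function $a\cdot\xi$ is constant on lines with direction $\xi$. If $A\ne0$, its largest singular value has multiplicity at least two, so that $\{|a|\le\kappa\}$ lies within distance $C\kappa/|A|$ of an affine subspace of dimension $d-2$. Hence a non-zero rigid motion vanishes only on an $\hd$-negligible set, and
\begin{equation}\label{rigid}
\sup_{B_1}|a|\le\frac{C}{\hd(\pi^\xi(F))}\sup_F|a|\quad\text{for all Borel sets }F\subset B_1\text{ with }\hd(\pi^\xi(F))>0,
\end{equation}
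where $C$ depends only on $d$. We write $\|a\|_*:=\sup_{B_1}|a|$.

For a Caccioppoli partition $\PP=(P_j)_j$ of $U$ (see \cite[Section 4.4]{AFP}) we put $\partial^*\PP:=U\cap\bigcup_j\partial^*P_j$. Up to an $\hd$-negligible set, every point of $U$ either has density one for some piece, or lies on the reduced boundaries of exactly two pieces. If the $a^j$ are rigid motions, then $a=\sum_ja^j\chi_{P_j}$ belongs to $GBD(U)$, with $\mu^d_a=0$ and $J_a\subset\partial^*\PP$.

We say that $v_n\to v$ {\it modulo} $\PP$ if $v\in GBD(U)$ and $v_n-a_n\to v$ $\Ld$-a.e.\ for some $a_n=\sum_ja^j_n\chi_{P_j}$ of this form. We say that {\it the pieces diverge} if, for all $i\ne j$,
\begin{equation}\label{diverge}
\|a^i_n-a^j_n\|_*\to+\infty\quad\text{and}\quad(a^i_n-a^j_n)/\|a^i_n-a^j_n\|_*\text{ converges to a rigid motion }b^{ij}.
\end{equation}
The next statement is \cite[Theorem 1.1]{CC}, followed by a diagonal extraction.

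\begin{theorem}\label{thm:comp}
If $v_n\in GBD(U)$ and $\sup_n\lambda_{v_n}(U)<+\infty$, then a subsequence converges modulo a Caccioppoli partition whose pieces diverge.
\end{theorem}

If all the $v_n$ vanish on a non-empty open set, then only one piece meets this set in positive measure, and its rigid motions converge. Absorbing their limit into $v$, we may and always shall assume that $a_n$ and $v$ vanish on that set.

\section{The model and the main results}\label{sec:model}

The body is an open set $\Omega\subset U$ with Lipschitz boundary. The displacement is prescribed on $U\setminus\overline\Omega$, so that $U\cap\partial\Omega$ is the Dirichlet boundary and the rest of $\partial\Omega$ is free. A {\it crack} is a rectifiable set $\Gamma\subset U\cap\overline\Omega$ with $\hd(\Gamma)<+\infty$.

The elasticity tensor $\mathbb{C}(x)$ is measurable, bounded, symmetric, and uniformly positive definite on $\Rdsym$. Functions in $L^2(\Omega;\Rdsym)$ are extended by $0$, and
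\[
\langle e,\eta\rangle:=\int_\Omega\mathbb{C}e:\eta\dd x,\qquad\|e\|^2:=\langle e,e\rangle,\qquad Q(e):=\tfrac12\|e\|^2.
\]
The yield set $K\subset\Rdsym$ is closed and convex, and contains $0$ in its interior. We assume that either $K$ is compact, or $K=K_D+\R\,{\rm Id}$ with $K_D$ a compact set of trace-free matrices. Its support function $H(A):=\sup_{\sigma\in K}\sigma:A$ is finite on a subspace $X$, which is $\Rdsym$ in the first case and the space of trace-free matrices in the second. On $X$ we have $|A|/C\le H(A)\le C|A|$. For $q\in\mathcal{M}_b(U;X)$ we denote by $H(q)$ the measure $H({\rm d}q/{\rm d}|q|)|q|$.

Given a crack $\Gamma$ and $w\in H^1(U;\Rd)$, let $A(\Gamma,w)$ be the set of triples $(u,e,p)\in GBD(U;\Gamma)\times L^2(\Omega;\Rdsym)\times\mathcal{M}_b(U;X)$ such that
\begin{equation}\label{kinem}
u=w\ \text{ in }U\setminus\overline\Omega,\qquad E_\Gamma(u-w)=(e-Ew)\chi_\Omega+p.
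\end{equation}
We then call $Y=(u,e,p,\Gamma)$ a {\it state} for $w$. Let $Y_1$, $Y_2$ be states for $w_1$, $w_2$, with $\Gamma_1\subset\Gamma_2$. Their {\it increment} is the element of the vector space $A(\Gamma_2,0)$ given by
\[
v:=u_2-u_1-(w_2-w_1),\qquad\eta:=e_2-e_1-E(w_2-w_1)\chi_\Omega,\qquad q:=(p_2-p_1)\mres(U\setminus\Gamma_2),
\]
and their {\it dissipation distance} is $\mathfrak{d}(Y_1,Y_2):=H(q)(U)+\hd(\Gamma_2\setminus\Gamma_1)$. For three states with increasing cracks we have, with obvious notation,
\begin{equation}\label{triangle}
H(q_{13})\le H(q_{12})+H(q_{23}),
\end{equation}
so that $\mathfrak{d}$ satisfies the triangle inequality. A state $Y$ for $w$ is {\it stable} if $Q(e)\le Q(\hat e)+\mathfrak{d}(Y,\hat Y)$ for every state $\hat Y$ for $w$ with $\hat\Gamma\supset\Gamma$. Equivalently,
\begin{equation}\label{stable}
Q(e)\le Q(e+\eta)+H(q)(U)+\hd(\hat\Gamma\setminus\Gamma)
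\end{equation}
for every crack $\hat\Gamma\supset\Gamma$ and every $(v,\eta,q)\in A(\hat\Gamma,0)$.

From now on we fix $w\in W^{1,1}(0,T;H^1(U;\Rd))$ and set $W(t):=\int_0^t\|E\dot w\|\dd\tau$.

\begin{definition}\label{def:evol}
A {\it quasistatic evolution} is a family $Y(t)=(u(t),e(t),p(t),\Gamma(t))$ of states for $w(t)$, with $t\mapsto e(t)$ bounded and measurable from $[0,T]$ to $L^2$, such that for every $t\in[0,T]$:
\begin{enumerate}
\item[(a)] $\Gamma(s)\subset\Gamma(t)$ for $s\le t$;
\item[(b)] $Y(t)$ is stable;
\item[(c)] $Q(e(t))+\mathcal{D}(t)=Q(e(0))+\int_0^t\langle e(\tau),E\dot w(\tau)\rangle\dd\tau$, where $\mathcal{D}(t)$ is the supremum of $\sum_i\mathfrak{d}(Y(t_{i-1}),Y(t_i))$ over all subdivisions of $[0,t]$.
\end{enumerate}
\end{definition}

For the existence theorem we assume in addition:
\begin{enumerate}
\item[(R1)] $H(z\odot\nu)=|z||\nu|$ for all $z,\nu\in\Rd$;
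\item[(R2)] if $(\xi_i)_i$ is an orthonormal basis and $\sum_i\sigma_i\,\xi_i\otimes\xi_i\in K$, then the sum over any subset of the indices belongs to $K$.
\end{enumerate}
Condition (R1) implies $K\subset K_R$. The Rankine set \eqref{Rankine} satisfies both conditions: its support function is the sum of the moduli of the eigenvalues, and the eigenvalues of $z\odot\nu$ that may differ from $0$ are $(z\cdot\nu\pm|z||\nu|)/2$. Other values of the toughness and of the constant in (R1) reduce to these by a change of the units of displacement and energy.

\begin{theorem}\label{thm:exist}
Assume {\rm(R1)} and {\rm(R2)}. For every stable state $Y_0=(u_0,e_0,p_0,\Gamma_0)$ for $w(0)$ there exists a quasistatic evolution with $Y(0)=Y_0$.
\end{theorem}

In the next theorem (R1) and (R2) are not assumed. Functions of time are extended by constants outside $[0,T]$.

\begin{theorem}\label{thm:jump}
Let $Y$ be a quasistatic evolution and let $\ell(t):=\hd(\Gamma(t))$. For every $\tau\in[0,T]$ the limits $e(\tau\pm)$ exist in $L^2$, and
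\begin{equation}\label{onejump}
\ell(\tau+)-\ell(\tau-)=Q\big(e(\tau+)-e(\tau-)\big).
\end{equation}
Moreover $\ell(T)-\ell(0)$ is the sum of the jumps of $\ell$. In particular, \eqref{intro:formula} holds.
\end{theorem}

\begin{remark}
Cracks do appear in large bodies. Let $\overline\Omega\subset U$, $T=1$, $\mathbb{C}$ constant, and $w(t)(x)=tAx$, with $A\in\Rdsym\setminus\{0\}$ and $\mathbb{C}A\in K$. Suppose that an evolution starts from $(0,0,0,\emptyset)$ and never cracks. Slicing shows that $\eta(t):=e(t)-tA$ satisfies $\int_\Omega\eta(t)\dd x=-p(t)(U)$, so that (c) becomes
\[
Q(\eta(1))+\mathcal{D}(1)=\int_0^1\mathbb{C}A:(p(1)-p(\tau))(U)\dd\tau\le\mathcal{D}(1).
\]
Hence $e(1)=A$. Testing \eqref{stable} with $v=-w(1)\chi_\Omega$, $\eta=-A$, and $\hat\Gamma=\partial\Omega$ gives $\frac12(\mathbb{C}A:A)\Ld(\Omega)\le\hd(\partial\Omega)$, which fails after a sufficiently large dilation of $\Omega$.
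\end{remark}

We close this section with two estimates used in both proofs.

\begin{lemma}\label{lem:two}
The increment of two stable states with $\Gamma_1\subset\Gamma_2$ satisfies
\[
\|\eta\|^2+\|e_2-e_1\|^2\le C\big(\mathfrak{d}(Y_1,Y_2)+\|E(w_2-w_1)\|^2\big).
\]
\end{lemma}

\begin{proof}
The stability of $Y_1$ gives $\langle e_1,\eta\rangle\ge-\frac12\|\eta\|^2-\mathfrak{d}(Y_1,Y_2)$. Testing that of $Y_2$ with $-\e(v,\eta,q)$ and letting $\e\to0$, we get $\langle e_2,\eta\rangle\le H(-q)(U)\le C\mathfrak{d}(Y_1,Y_2)$. Since $e_2-e_1=\eta+E(w_2-w_1)$ in $\Omega$, the claim follows by subtraction.
\end{proof}

If $t\mapsto e(t)$ is bounded in $L^2$ and continuous outside a countable set, we put
\[
\rho(s,t):=\int_s^t\|e(\tau)-e(t)\|\,\|E\dot w(\tau)\|\dd\tau+\tfrac12(W(t)-W(s))^2 .
\]
With $g:=w(t)-w(s)$ we then have
\begin{equation}\label{rho}
\Big|\int_s^t\langle e,E\dot w\rangle\dd\tau-\langle e(t),Eg\rangle+Q(Eg)\Big|\le\rho(s,t).
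\end{equation}
For a subdivision $I_k$, the symbol $\sum_{I_k}$ denotes the sum over its pairs $s<t$ of consecutive points. By dominated convergence,
\begin{equation}\label{sumrho}
\textstyle\sum_{I_k}\rho(s,t)\to0\quad\text{when the mesh of }I_k\text{ tends to }0.
\end{equation}

\section{Lower semicontinuity and the incremental problem}\label{sec:lsc}

In this section, except in Proposition \ref{prop:necessary}, we assume (R1) and (R2). Given a crack $\Gamma$, a function $v\in GBD(U)$ vanishing on $U\setminus\overline\Omega$, and $\eta\in L^2(\Omega;\Rdsym)$, we define the measure
\[
m_\Gamma(v,\eta):=H(\mu^d_v-\eta)+(|[v]|\wedge1)\hd\mres(J_v\setminus\Gamma).
\]
By (R1), if $\hat\Gamma\supset\Gamma$ and $(v,\eta,q)\in A(\hat\Gamma,0)$, then
\begin{equation}\label{mle}
m_\Gamma(v,\eta)\le H(q)+\hd\mres(\hat\Gamma\setminus\Gamma).
\end{equation}
For every pair $(v,\eta)$, equality is attained by $\hat\Gamma:=\Gamma\cup\{|[v]|\ge1\}$ and $q:=E_{\hat\Gamma}v-\eta$. Hence a state is stable if and only if
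\begin{equation}\label{stable2}
Q(e)\le Q(e+\eta)+m_\Gamma(v,\eta)(U)\quad\text{for all such pairs }(v,\eta).
\end{equation}
Taking $v=0$ we see that stability implies $\mathbb{C}e\in K$ a.e., so that $\|e\|_{L^\infty}\le C$.

The next result keeps the plastic dissipation and the area of the cracks separate. Part (b) says that cracks covering a fraction $\theta$ of a surface leave at least the fraction $1-\theta$ of its strength. Slicing along orthonormal frames was used for related semicontinuity problems in \cite{DOT}.

\begin{proposition}\label{prop:lsc}
Let $(v_n,\eta_n,q_n)\in A(\Gamma_n,0)$, and let $\alpha_n\ge H(q_n)$ be bounded measures. Assume that $v_n\to v$ modulo $\PP$, that $\eta_n\wto\eta$ weakly in $L^2$, and that $\alpha_n\wto\alpha$ and $\hd\mres\Gamma_n\wto\beta$ weakly$^*$. Then:
\begin{enumerate}
\item[(a)] $H(\mu^d_v-\eta)\le\alpha$;
\item[(b)] $(1-\Theta(\beta,\cdot))|[v]|\le\Theta(\alpha,\cdot)$ a.e.\ on $J_v\setminus\partial^*\PP$;
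\item[(c)] if the pieces diverge, then $\Theta(\beta,\cdot)\ge1$ a.e.\ on $\partial^*\PP$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step 1: one direction.} Fix $\xi\in\Sd$. Along a subsequence, the measures $(q_n\xi\cdot\xi)^\pm$ and $|\nu_{\Gamma_n}\cdot\xi|\hd\mres\Gamma_n$ converge weakly$^*$ to some $\alpha^\pm_\xi$ and $\beta_\xi$. We claim that, for every $M\ge0$,
\begin{gather}
\pm(\mu^d_v-\eta)\xi\cdot\xi\le\alpha^\pm_\xi,\label{l1}\\
\Big(\big(([v]\odot\nu_v)\xi\cdot\xi\big)^\pm\wedge M|\nu_v\cdot\xi|\Big)\hd\mres(J_v\setminus\partial^*\PP)\le\alpha^\pm_\xi+M\beta_\xi.\label{l2}
\end{gather}
If the pieces diverge and none of the functions $b^{ij}\cdot\xi$ in \eqref{diverge} vanishes identically, we also claim that
\begin{equation}\label{l3}
|\nu_{\partial^*\PP}\cdot\xi|\,\hd\mres\partial^*\PP\le\beta_\xi.
\end{equation}
We treat the sign $+$ and omit $\xi$ from the notation for slices. Put
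\[
R_n(y):=\int|(\eta_n)_y|^2\dd t+|(q_n)_y|(U_y)+\hzero((\Gamma_n)_y),
\]
so that $\int R_n\dd\hd\le C$. For a.e.\ $y$ the set $F:=(\partial^*\PP)_y$ is finite, the functions $(a_n)_y$ are locally constant outside $F$, and $(v_n-a_n)_y\to v_y$ a.e.

Fix such a $y$ and a subsequence along which $R_n(y)$ is bounded. We may assume that $(\eta_n)_y\wto\eta'$ in $L^2$ and that $(q_n)_y$, $(q_n)_y^+$, and $\hzero\mres(\Gamma_n)_y$ converge weakly$^*$ to $q'$, $\alpha'$, and $\beta'$. Then $(q')^+\le\alpha'$, and $\beta'$ is a finite sum of Dirac masses. An interval compactly contained in $U_y\setminus{\rm spt}\,\beta'$ misses $(\Gamma_n)_y$ for large $n$, so by \eqref{slice} the variation of $(v_n)_y$ on it is bounded. It follows that
\[
Dv_y=\eta'+q'\quad\text{on }U_y\setminus(F\cup{\rm spt}\,\beta').
\]
Therefore $D^dv_y\le\eta'+\alpha'$, and $[v_y](t)^+\wedge M\le(\alpha'+M\beta')(\{t\})$ for $t\notin F$. Under the hypotheses of \eqref{l3} we also have $F\subset{\rm spt}\,\beta'$ for a.e.\ $y$. Indeed, the two sides of a point of $F$ lie in different pieces $P_i$, $P_j$, and $|(a^i_n-a^j_n)\cdot\xi|\to+\infty$ on almost every line.

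Let $0\le\varphi\in C_c(U)$, let $\varphi_y(t):=\varphi(y+t\xi)$, and let $\e>0$. We deduce that, for a.e.\ $y$,
\begin{align*}
\int\varphi_y\dd D^dv_y&\le\liminf_n\Big(\int\varphi_y(\eta_n)_y\dd t+\int\varphi_y\dd(q_n)^+_y+\e R_n(y)\Big),\\
\sum_{t\notin F}\varphi_y\big([v_y]^+\wedge M\big)&\le\liminf_n\Big(\int\varphi_y\dd(q_n)^+_y+M\sum_{(\Gamma_n)_y}\varphi_y+\e R_n(y)\Big),
\end{align*}
and, in the case of \eqref{l3}, $\sum_F\varphi_y\le\liminf_n(\sum_{(\Gamma_n)_y}\varphi_y+\e R_n(y))$. In fact each bracket is at least $\frac\e2R_n(y)-C_\e$, so that $R_n(y)$ is bounded along any subsequence realising a finite lower limit. The same bound permits the use of Fatou's lemma on $\pi^\xi(U)$. Integrating in $y$ and letting $\e\to0$, we obtain \eqref{l1}--\eqref{l3}.

\smallskip
{\it Step 2: several directions.} Let $\sigma=\sum_i\sigma_i\,\xi_i\otimes\xi_i\in K$, with $(\xi_i)_i$ orthonormal. By (R2) we have $\sum_i(\sigma_iA\xi_i\cdot\xi_i)^+\le H(A)$ for every $A$. Hence \eqref{l1} gives $\sigma:(\mu^d_v-\eta)\le\alpha$. Letting $\sigma$ vary in a countable dense subset of $K$ we get (a).

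Let $\xi,\zeta$ be orthonormal. By (R1) we have $H(\xi\otimes\xi-\zeta\otimes\zeta)=H((\xi+\zeta)\odot(\xi-\zeta))=2$. As $K\subset K_R$, some $\sigma\in K$ satisfies $\sigma\xi=\xi$ and $\sigma\zeta=-\zeta$. Thus (R2) gives $\alpha^+_\xi+\alpha^-_\zeta\le\alpha$. Moreover $M_1\beta_\xi+M_2\beta_\zeta\le(M_1^2+M_2^2)^{1/2}\beta$. Writing $A:=[v]\odot\nu_v$, we infer from \eqref{l2} that, a.e.\ on $J_v\setminus\partial^*\PP$,
\[
\big((A\xi\cdot\xi)^+\wedge M_1|\nu_v\cdot\xi|\big)+\big((A\zeta\cdot\zeta)^-\wedge M_2|\nu_v\cdot\zeta|\big)\le\Theta(\alpha,\cdot)+(M_1^2+M_2^2)^{1/2}\,\Theta(\beta,\cdot).
\]
By separability and continuity, the exceptional set can be chosen independent of $\xi$, $\zeta$, $M_1$, $M_2$. At a given point choose $\xi,\zeta$ and $c_1,c_2\ge0$ such that $\nu_v=c_1\xi+c_2\zeta$ and $[v]=|[v]|(c_1\xi-c_2\zeta)$, and take $M_i:=c_i|[v]|$. The left-hand side is then $|[v]|$, which proves (b).

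Finally, \eqref{l3} holds for all $\xi$ outside countably many proper subspaces. This gives (c).
\end{proof}

\begin{proposition}\label{prop:incr}
Let $Y_1$ be a state and let $w_2\in H^1(U;\Rd)$. Then $Q(e_2)+\mathfrak{d}(Y_1,Y_2)$ has a minimiser among the states $Y_2$ for $w_2$ with $\Gamma_2\supset\Gamma_1$. Every minimiser is stable.
\end{proposition}

\begin{proof}
Let $(v_n,\eta_n,q_n)\in A(\Gamma_n,0)$ be the increments of a minimising sequence. By Theorem \ref{thm:comp} we may assume the hypotheses of Proposition \ref{prop:lsc}, with $\alpha_n=H(q_n)$ and diverging pieces. Write $\beta=\hd\mres\Gamma_1+\beta'$, and note that $\beta$ and $\beta'$ have the same density a.e.\ on $J_v\setminus\Gamma_1$. Since $\theta+(1-\theta)^+z\ge z\wedge1$ for $\theta,z\ge0$, parts (b) and (c) give $\Theta(\alpha+\beta',\cdot)\ge|[v]|\wedge1$ a.e.\ on $J_v\setminus\Gamma_1$. With (a), this yields $m_{\Gamma_1}(v,\eta)\le\alpha+\beta'$. The equality case of \eqref{mle} and the weak lower semicontinuity of $Q$ provide a minimiser. Stability follows from the triangle inequality.
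\end{proof}

We now return to a general yield set and show that (R1) is forced by lower semicontinuity. The incremental functional of a stress-free and uncracked body is
\[
\mathcal{G}(v):=\inf\{Q(\eta)+H(q)(U)+\hd(\Gamma):\Gamma\text{ is a crack},\ (v,\eta,q)\in A(\Gamma,0)\}.
\]

\begin{proposition}\label{prop:necessary}
If $\mathcal{G}$ is lower semicontinuous in $L^1$, then there is $c>0$ such that $H(z\odot\nu)=c|z||\nu|$ for all $z,\nu\in\Rd$.
\end{proposition}

\begin{proof}
Put $g_z(\nu):=H(z\odot\nu)\wedge|\nu|$. For a polyhedron $P\subset\subset\Omega$ with inner normal $\nu_P$ we have $\mathcal{G}(z\chi_P)=\int_{\partial P}g_z(\nu_P)\dd\hd$. Approximating a face by fine zigzags with two families of facets, as in \cite{AB}, we find that $g_z$ is subadditive, hence convex. If $K$ is unbounded and $z\neq0$ is small, then $g_z<1$ on $\Sd\cap z^\perp$ and $g_z=1$ on the rest of $\Sd$. This contradicts the continuity of convex functions, so $K$ is compact.

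Suppose that the Lipschitz function $\nu\mapsto H(z\odot\nu)$ is not constant on $\Sd$. Along some great circle it then has a non-zero derivative at some point. Rescaling $z$, we may assume that its value there is $1$. Then $g_z$ has a concave corner at this point, which is impossible. Hence $H(z\odot\nu)=c(z)|\nu|$, and the symmetry in $z$ and $\nu$ concludes the proof.
\end{proof}

\section{Cracks of almost minimal area}\label{sec:flat}

Let $B=B_r(x)$, let $\nu\in\Sd$, and let $B^+:=\{y\in B:(y-x)\cdot\nu>0\}$. We say that a set $\Gamma$ {\it $\e$-separates $B$ in the direction $\nu$} if there is a Lipschitz function $h\colon\Pi^\nu\to[-\e r,\e r]$ such that
\[
\hd\big(B\cap\{x+y+h(y)\nu:y\in\Pi^\nu\}\setminus\Gamma\big)\le\e r^{d-1}.
\]

\begin{theorem}\label{thm:flat}
For every $\e>0$ there is $\delta=\delta(\e,d)>0$ with the following property. Let $z,\nu\in\Sd$, let $\Gamma\subset B$ be rectifiable, and let $v\in GBD(B;\Gamma)$ satisfy
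\[
\hd(\Gamma)\le(\omega_{d-1}+\delta)r^{d-1},\qquad|E_\Gamma v|(B)\le\delta r^{d-1},\qquad\int_B|v-z\chi_{B^+}|\wedge1\dd y\le\delta r^d.
\]
Then $\Gamma$ $\e$-separates $B$ in the direction $\nu$.
\end{theorem}

A related statement for planar sets of nearly maximal Favard length is proved in \cite{CDOV}. Here the function $v$ makes a short argument possible in every dimension: it forces lines with different directions to agree on which side of the crack a point lies.

\begin{proof}
We may assume $B=B_1(0)$ and $\nu=e_d$, the last vector of the canonical basis. Arguing by contradiction, it suffices to consider $v_n\in GBD(B;\Gamma_n)$ with
\[
\limsup_n\hd(\Gamma_n)\le\omega_{d-1},\qquad|E_{\Gamma_n}v_n|(B)\to0,\qquad v_n\to z\chi_{B^+}\ \ \Ld\text{-a.e.},
\]
and to show that some $\Gamma_n$ $\e$-separates $B$. We pass freely to subsequences. Let $\Sigma:=B\cap\{x_d=0\}$ and $\nu_n:=\nu_{\Gamma_n}$.

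\smallskip
{\it Step 1: most lines cross the crack once.} Let $\xi\in\Sd$ satisfy $\xi\cdot e_d>0$ and $z\cdot\xi\ne0$. Put $f_{n,y}:=(v_n)^\xi_y$ and $N_n(y):=\hzero((\Gamma_n)^\xi_y)$. For a.e.\ $y\in\pi^\xi(\Sigma)$ the variation of $f_{n,y}$ outside $(\Gamma_n)^\xi_y$ tends to $0$, while $f_{n,y}$ converges a.e.\ to a non-constant step function. Hence $N_n(y)\ge1$ for large $n$, and \eqref{area} gives
\[
\liminf_n\int_{\Gamma_n}|\nu_n\cdot\xi|\dd\hd\ge\hd(\pi^\xi(\Sigma))=(\xi\cdot e_d)\,\omega_{d-1}.
\]
Letting $\xi\to e_d$ we obtain
\begin{equation}\label{tilt}
\hd(\Gamma_n)\to\omega_{d-1},\qquad\int_{\Gamma_n}(1-|\nu_n\cdot e_d|)\dd\hd\to0.
\end{equation}
For fixed $\xi$ as above it follows that $\int_{\Gamma_n}\big||\nu_n\cdot\xi|-\xi\cdot e_d\big|\dd\hd\to0$. Hence $\int N_n\to\hd(\pi^\xi(\Sigma))$, so that $N_n\to\chi_{\pi^\xi(\Sigma)}$ in $L^1$, and we may assume that the convergence holds a.e. By \eqref{area}, for Borel sets $F_n\subset\Pi^\xi$,
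\begin{equation}\label{pull}
\hd(F_n\cap\pi^\xi(\Sigma))\to0\quad\Longrightarrow\quad\hd\big(\Gamma_n\cap(\pi^\xi)^{-1}(F_n)\big)\to0.
\end{equation}

Call the line through $y\in\pi^\xi(\Sigma)$ {\it $(n,\kappa)$-good} if it meets $\Gamma_n$ in exactly one point, this point is within distance $\kappa$ of the point where the line meets $\Sigma$, and
\[
|f_{n,y}|<\kappa\ \text{ a.e.\ below it},\qquad|f_{n,y}-z\cdot\xi|<\kappa\ \text{ a.e.\ above it}.
\]
For fixed $\kappa>0$, almost every line is $(n,\kappa)$-good for large $n$. Indeed, the oscillation of $f_{n,y}$ on either side of the single crossing point tends to $0$. So this point converges to the jump point of the limit, and the convergence is uniform on both sides.

\smallskip
{\it Step 2: the side of a point.} Choose a basis $\xi_1,\dots,\xi_d$ of unit vectors such that $\xi_i\cdot e_d>0$, the coordinates of $e_d$ in this basis are positive, and
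\begin{equation}\label{generic}
\textstyle\sum_{i\in L}z\cdot\xi_i\ne0\quad\text{for every non-empty }L\subset\{1,\dots,d\}.
\end{equation}
This is possible, since the first two conditions define a non-empty open set of bases. Let $\xi_0$ be the unit vector in the direction of $\xi_1+\dots+\xi_d$, and let $\pi_i:=\pi^{\xi_i}$. By Step 1 there are $\kappa_n\to0$ and Borel sets $F^i_n\subset\pi_i(\Sigma)$, with $\hd(F^i_n)\to0$, such that all lines with direction $\xi_i$ through $\pi_i(\Sigma)\setminus F^i_n$ are $(n,\kappa_n)$-good, for $i=0,\dots,d$. We simply call these lines {\it good}.

If $x\in B$ lies on a good line with direction $\xi_i$, let $c_i(x):=1$ if $x$ is above the crossing point, and $c_i(x):=0$ otherwise. Outside an $\Ld$-negligible Borel set $Z_n$ we then have $|v_n(x)\cdot\xi_i-c_i(x)\,z\cdot\xi_i|<\kappa_n$. Let $G_n$ be the set of points of $B\setminus Z_n$ for which all $d+1$ lines are good. For $x\in G_n$, the linear relation between the $\xi_i$ gives
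\[
\Big|\sum_{i=1}^d(c_i(x)-c_0(x))\,z\cdot\xi_i\Big|\le C\kappa_n.
\]
The numbers $c_i-c_0$ all lie in $\{0,1\}$ or all lie in $\{0,-1\}$. By \eqref{generic}, for large $n$,
\begin{equation}\label{colour}
c_0=c_1=\dots=c_d=:c\quad\text{on }G_n.
\end{equation}
In particular, $c$ is non-decreasing on $G_n$ in each direction $\xi_i$.

\smallskip
{\it Step 3: a cone condition.} For $t\in\Rd$ and $1\le j\le d$ let $X_j(x,t):=x+\sum_{l=1}^jt_l\xi_l$, and set
\[
M_n(x):=\sum_{i=0}^d\sum_{j=1}^d\sup_{r>0}r^{-d}\Ld\big(\{t\in(-r,r)^d:\pi_i(X_j(x,t))\in F^i_n\}\big).
\]
The term with indices $i,j$ is a function of $\pi_i(x)$. It is at most $2^d$ times the function obtained by applying to $\chi_{F^i_n}$, in succession, the one-dimensional maximal operators in the directions $\pi_i(\xi_l)$, $l\le j$, $l\ne i$. These operators are bounded on $L^2(\Pi^{\xi_i})$, so the term tends to $0$ in $L^2(\Pi^{\xi_i})$.

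Fix $\gamma\in(0,1)$ such that $e_d$ belongs to the open cone
\[
\textstyle\mathcal{C}:=\{\sum_{l=1}^d\tau_l\xi_l:\min_l\tau_l>\gamma\max_l\tau_l>0\}.
\]
Let $\Gamma_n'$ be the set of points $x\in\Gamma_n$ such that the line through $x$ with direction $\xi_1$ is good, $|x|<1-\sqrt{\kappa_n}$, $M_n(x)<\gamma^d/2$, and $X_j(x,t)\notin Z_n$ for all $j$ and $\Ld$-a.e.\ $t$. The last condition depends only on $\pi_1(x)$, and by Fubini's theorem it holds on almost every line. From \eqref{pull} we obtain $\hd(\Gamma_n\setminus\Gamma_n')\to0$. Note that $|x_d|\le\kappa_n$ on $\Gamma_n'$.

We claim that, for large $n$, no two points $x,x'\in\Gamma'_n$ satisfy $x'-x\in\mathcal{C}$. Otherwise write $x'-x=\sum_l\tau_l\xi_l$ and $r:=\max_l\tau_l$. Comparing the last coordinates gives $r\le C\kappa_n$. Hence, for $t\in(-r,r)^d$, the points $X_j(x,t)$ and $X_j(x',t)$ lie in $B$, and their projections lie in $\pi_i(\Sigma)$. The box $\prod_l(0,\tau_l)$ has volume larger than $\gamma^dr^d$. Since $M_n(x)+M_n(x')<\gamma^d$, it contains a point $t$ such that
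\[
X_j(x,t)\in G_n\quad\text{and}\quad X_j(x',t-\tau)\in G_n\quad\text{for }j=1,\dots,d.
\]
The point $X_1(x,t)$ lies above the crossing point $x$ of its line with direction $\xi_1$, so $c=1$ there. By monotonicity along the successive edges, $c(X_d(x,t))=1$. In the same way $c(X_d(x',t-\tau))=0$. These two points coincide, and the claim is proved.

\smallskip
{\it Step 4: conclusion.} By the claim, $\Gamma'_n$ lies in the graph of a function $h_n\colon\R^{d-1}\to[-\kappa_n,\kappa_n]$ whose Lipschitz constant is bounded independently of $n$. By \eqref{tilt} the projection of $\Gamma'_n$ onto $\Sigma$ has measure tending to $\omega_{d-1}$. Hence the part of the graph lying over the rest of $\Sigma$ has measure tending to $0$.
\end{proof}

\section{Existence of quasistatic evolutions}\label{sec:exist}

In this section we assume (R1) and (R2) and prove Theorem \ref{thm:exist}.

\medskip\noindent\textbf{The discrete evolutions and their limits.}
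Let $t^n_i:=iT/n$ and $Y^n_0:=Y_0$. Define $Y^n_i$ by applying Proposition \ref{prop:incr} to $Y^n_{i-1}$ and $w(t^n_i)$, and let $q^n_i$ be the plastic part of the increment. For $t\in[0,T]$, with $i$ the largest index such that $t^n_i\le t$, put
\[
Y_n(t):=Y^n_i,\qquad w_n(t):=w(t^n_i),\qquad\alpha_n(t):=\sum_{1\le j\le i}H(q^n_j),\qquad\beta_n(t):=\hd\mres\Gamma_n(t).
\]
All these states are stable, so $\|e_n(t)\|_{L^\infty}\le C$. Compare $Y^n_i$ with the state whose increment vanishes, and sum over $i$. This gives, for $s\le t$,
\begin{equation}\label{denergy}
Q(e_n(t))+(\alpha_n(t)+\beta_n(t))(U)\le Q(e_n(s))+(\alpha_n(s)+\beta_n(s))(U)+\int_s^t\langle e_n,E\dot w\rangle\dd\tau+o(1)
\end{equation}
as $n\to\infty$. By Helly's theorem we may assume that $\alpha_n(t)\wto\alpha_t$ and $\beta_n(t)\wto\beta_t$ weakly$^*$ for every $t$. These measures increase with $t$.

Let $V(t):=(\alpha_t+\beta_t)(\overline U)+W(t)$, and let $I\subset[0,T]$ be a countable dense set containing $0$, $T$, and the discontinuity points of $V$. When $s<t$ are fixed, $\Delta$ denotes the value at $t$ minus the value at $s$, and $(v_n,\eta_n,q_n)$ is the increment from $Y_n(s)$ to $Y_n(t)$. By \eqref{triangle} we have $H(q_n)\le\Delta\alpha_n$, and Lemma \ref{lem:two} gives
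\begin{equation}\label{holder}
\limsup_n\big(\|\eta_n\|^2+\|e_n(t)-e_n(s)\|^2\big)\le C\Delta V.
\end{equation}
We may assume that $e_n(t)\wto e(t)$ weakly in $L^2$ for $t\in I$. By \eqref{holder} this then holds for every $t$, and $\|e(t)-e(s)\|^2\le C\Delta V$. In particular \eqref{rho} and \eqref{sumrho} apply.

By Theorem \ref{thm:comp}, for every $t$ there are $u(t)$ and $\PP_t$ such that
\[
u_n(t)-w_n(t)\to u(t)-w(t)\quad\text{modulo }\PP_t,\text{ with diverging pieces}.
\]
After a diagonal extraction this holds along the whole sequence for $t\in I$. For $t\notin I$ it holds along a subsequence depending on $t$. For $t=0$ we take $u(0)=u_0$ and the trivial partition. If at least one of the times $s<t$ is in $I$, then along a subsequence
\begin{equation}\label{pair}
v_n-a_n\to v_{s,t}:=u(t)-u(s)-(w(t)-w(s))\quad\Ld\text{-a.e.},
\end{equation}
where $a_n$ is piecewise rigid on the common refinement of $\PP_s$ and $\PP_t$. Thus Proposition \ref{prop:lsc}(a),(b) applies to these increments, with $\alpha=\Delta\alpha$ and $\beta=\beta_t$.

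Put $\theta_t:=\Theta(\beta_t,\cdot)$ and $\Lambda_t:=\Theta(\alpha_t,\cdot)$. Among the rectifiable subsets of $U\cap\overline\Omega\cap\{\theta_T>0\}$, let $S$ maximise $\int_S\theta_T\dd\hd$. It is obtained as the union of a maximising sequence, and $\theta_T=0$ a.e.\ on every rectifiable subset of $U\setminus S$. We define
\[
\Gamma(t):=\{x\in S:\theta_t(x)\ge1\}.
\]
These cracks increase with $t$, $\Gamma(0)=\Gamma_0$, and $\hd\mres\Gamma(t)\le\beta_t$. Proposition \ref{prop:lsc}(c), applied to $u_n(t)-w_n(t)$, gives $\partial^*\PP_t\subset\Gamma(t)$.

For $s<t$ in $I$ let $Z_{s,t}:=+\infty$ on $\partial^*\PP_s\cup\partial^*\PP_t$ and $Z_{s,t}:=|[v_{s,t}]|$ elsewhere. By Proposition \ref{prop:lsc}(b),
\begin{equation}\label{lower}
(1-\theta_t)Z_{s,t}\le\Delta\Lambda\quad\text{a.e.\ on }S\cap\{\theta_t<1\}.
\end{equation}

\medskip\noindent\textbf{Partial cracks do not form.}
We complement \eqref{lower} with an upper bound.

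\begin{lemma}\label{lem:upper}
For $s<t$ in $I$ and $\e\in[0,1]$ we have
\[
\int_S\Big((1+\e)\Delta\Lambda+\Delta\theta-\big((1+\e)Z_{s,t}\wedge1\big)\Big)^+\dd\hd\le2\rho(s,t)+C\e^2\Delta V.
\]
\end{lemma}

\begin{proof}
For $\lambda\ge0$ let
\[
\Phi_n(\lambda):=Q(e_n(s)+\lambda\eta_n)-Q(e_n(s))+(\lambda\Delta\alpha_n+\Delta\beta_n)(U).
\]
The stability of $Y_n(s)$ gives $\Phi_n\ge0$, while \eqref{denergy} and \eqref{rho} give $\limsup_n\Phi_n(1)\le\rho(s,t)$. Since $\Phi_n(1+\e)+\Phi_n(1-\e)=2\Phi_n(1)+\e^2\|\eta_n\|^2$, we obtain from \eqref{holder}, with $\lambda:=1+\e$,
\begin{equation}\label{Phi}
\limsup_n\Phi_n(\lambda)\le2\rho(s,t)+C\e^2\Delta V.
\end{equation}

Let $F\subset S$ be compact, and let $\tilde v_n:=v_{s,t}+a_n$, so that $\tilde v_n-v_n\to0$ $\Ld$-a.e.\ by \eqref{pair}. Let $O\subset\subset U$ be a finite union of open balls covering $F$. By Fubini's theorem we can choose the radii so that, at $\hd$-a.e.\ point of $\partial O$, all the functions $v_n$ and $\tilde v_n$ are approximately continuous and $\tilde v_n-v_n\to0$. We test \eqref{stable2} for $Y_n(s)$ with the pair
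\[
\lambda(\chi_O\tilde v_n+\chi_{U\setminus O}v_n),\qquad\lambda\chi_{U\setminus O}\eta_n.
\]
The contribution of $\partial O$ is at most $\int_{\partial O}(\lambda|\tilde v_n-v_n|)\wedge1\dd\hd$, which tends to $0$. Outside $\overline O$ we use \eqref{mle}. Since $e_n(s)$ is bounded in $L^\infty$, we get
\[
(\lambda\Delta\alpha_n+\Delta\beta_n)(O)\le\Phi_n(\lambda)+C\Ld(O)+\lambda H(\mu^d_{v_{s,t}})(O)+\int_O(\lambda Z_{s,t})\wedge1\dd\hd+o(1).
\]
The measures on the right-hand side are bounded and independent of $n$. Letting $n\to\infty$ and then shrinking $O$ to $F$, we find
\[
\int_F\big(\lambda\Delta\Lambda+\Delta\theta-(\lambda Z_{s,t})\wedge1\big)\dd\hd\le\limsup_n\Phi_n(\lambda).
\]
As $F$ is arbitrary, the lemma follows from \eqref{Phi}.
\end{proof}

\begin{proposition}\label{prop:nosieve}
The following holds for a.e.\ $x\in S\setminus\Gamma_0$. If $t\in I$ and $\theta_t(x)>0$, then $\theta_t(x)\ge1$, and for every $\delta>0$ there are $s<t'\le t$ in $I$ such that
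\begin{equation}\label{birth}
\theta_s(x)=0,\qquad\theta_{t'}(x)<1+\delta,\qquad\Lambda_{t'}(x)-\Lambda_s(x)<\delta,\qquad Z_{s,t'}(x)>\tfrac12.
\end{equation}
\end{proposition}

\begin{proof}
Choose increasing subdivisions $I_k$ of $[0,T]$, with union $I$, such that $\sum_k\sum_{I_k}\rho(s,t)<+\infty$. By Lemma \ref{lem:upper} with $\e=0$, the functions $r_{s,t}:=(\Delta\Lambda+\Delta\theta-Z_{s,t}\wedge1)^+$ satisfy
\begin{equation}\label{err}
\textstyle\sum_{I_k}r_{s,t}\to0\quad\text{a.e.\ on }S.
\end{equation}
Where $\theta_t<1$, we multiply the inequality $\Delta\Lambda+\Delta\theta\le Z_{s,t}+r_{s,t}$ by $1-\theta_t$ and use \eqref{lower}. This gives
\begin{equation}\label{gron}
(1-\theta_t)\Delta\theta\le\theta_t\Delta\Lambda+r_{s,t}.
\end{equation}

Fix $x\in S\setminus\Gamma_0$ at which these relations hold, the densities are finite, and $\theta_0=0$. Since $\theta_T(x)>0$, there is a unique pair $s_k<t_k$ of consecutive points of $I_k$ with $\theta_{s_k}(x)=0<\theta_{t_k}(x)$. The intervals $[s_k,t_k]$ are nested, so the limits
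\[
\bar\theta(x):=\lim_k\theta_{t_k}(x),\qquad\bar\Lambda(x):=\lim_k\big(\Lambda_{t_k}(x)-\Lambda_{s_k}(x)\big)
\]
exist. We omit $x$ from the notation.

Suppose that $\bar\theta=0$. Choose $m$ such that $\theta_{t_m}<1/2$ and $\Lambda_{t_m}-\Lambda_{t_k}<1/4$ for all $k\ge m$. Summing \eqref{gron} over the intervals of $I_k$ contained in $[t_k,t_m]$ we get
\[
\textstyle\frac12(\theta_{t_m}-\theta_{t_k})\le\frac14\theta_{t_m}+\sum_{I_k}r_{s,t}.
\]
As $k\to\infty$ this yields $\theta_{t_m}\le0$, which is false. Hence $\bar\theta>0$. If $\bar\theta<1$, then \eqref{gron} on $[s_k,t_k]$ gives $(1-\bar\theta)\bar\theta\le\bar\theta\bar\Lambda$. In every case, therefore,
\begin{equation}\label{atleast}
\bar\Lambda+\bar\theta\ge1.
\end{equation}

Now we sum Lemma \ref{lem:upper} over $I_k$ with $\e>0$, keeping at each point only the term of $[s_k,t_k]$. By Fatou's lemma,
\[
\int_{S\setminus\Gamma_0}\big(\e\bar\Lambda+(\bar\Lambda+\bar\theta-1)\big)\dd\hd\le C\e^2V(T).
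\]
Dividing by $\e$, letting $\e\to0$, and using \eqref{atleast}, we conclude that $\bar\Lambda=0$ and $\bar\theta=1$ a.e. By \eqref{err} we then have $Z_{s_k,t_k}\wedge1\to1$. If $t\in I$ and $\theta_t>0$, then $t_k\le t$ for large $k$. Hence $\theta_t\ge1$, and \eqref{birth} holds with $s=s_k$ and $t'=t_k$ for large $k$.
\end{proof}

If $t\notin I$, the inequality $\int_S\Delta\theta\dd\hd\le\Delta V$ shows that $\theta_t=\sup\{\theta_s:s\in I,\ s<t\}$ a.e.\ on $S$. Therefore, for every $t\in[0,T]$,
\begin{equation}\label{zeroone}
\Gamma(t)=\bigcup_{s\in I,\,s\le t}\Gamma(s),\qquad\theta_t=0\ \text{ a.e.\ on every rectifiable subset of }U\setminus\Gamma(t).
\end{equation}

\medskip\noindent\textbf{Transfer of jumps.}
Conditions \eqref{birth} are those needed to apply Theorem \ref{thm:flat}.

\begin{lemma}\label{lem:sep}
Let $t\in[0,T]$ and $\e>0$. For a.e.\ $x\in\Gamma(t)$ and all sufficiently small $r$, the crack $\Gamma_n(t)$ $\e$-separates $B_r(x)$ in the direction $\nu_S(x)$ for all large $n$.
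\end{lemma}

\begin{proof}
Almost every $x\in\Gamma_0$ lies on a $C^1$ hypersurface $M$ with $\hd(B_r(x)\cap M\setminus\Gamma_0)=o(r^{d-1})$. Since $\Gamma_0\subset\Gamma_n(t)$, this settles the case $x\in\Gamma_0$.

Let now $x\notin\Gamma_0$. By \eqref{zeroone} we may assume $t\in I$. Given $\delta>0$, take $s<t'$ as in \eqref{birth}, and let $(v_n,\eta_n,q_n)$ be the increment from $Y_n(s)$ to $Y_n(t')$. There are countably many such pairs, so we may discard a negligible set of points for each of them. We may thus assume that all rectifiable sets below have normal $\pm\nu_S(x)$ at $x$. As $\theta_s(x)=0$, we may also assume that $x$ has density one for a piece of $\PP_s$.

We claim that there are rigid motions $b_n$ and numbers $L_n$, with $L_n\ge1/2$ for large $n$, such that $\hat v_n:=(v_n-b_n)/L_n$ converges a.e., on a set of density one at $x$, to a function whose one-sided approximate limits at $x$ are $0$ and a unit vector $z$. There are two cases.

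If $x$ has density one for a piece of $\PP_{t'}$, then $x$ is a jump point of $v_{s,t'}$. We take $L_n:=Z_{s,t'}(x)$, and we let $b_n$ be the sum of $v^-_{s,t'}(x)$ and of the rigid motion with which $a_n$ in \eqref{pair} agrees on the intersection of the two pieces.

Otherwise $x\in\partial^*P_i\cap\partial^*P_j$ for two pieces of $\PP_{t'}$, with $\nu_S(x)$ pointing into $P_i$, and we may assume $b^{ij}(x)\ne0$ in \eqref{diverge}. We take $L_n:=\|a^i_n-a^j_n\|_*|b^{ij}(x)|$, where $a^i_n,a^j_n$ are the rigid motions of $\PP_{t'}$. We let $b_n$ be the rigid motion with which $a_n$ in \eqref{pair} agrees on the intersection of $P_j$ with the piece of $\PP_s$. The limit is then $\chi_{P_i}b^{ij}/|b^{ij}(x)|$. This proves the claim.

For large $n$ we have $|E_{\Gamma_n(t')}\hat v_n|\le2|\eta_n|+C\Delta\alpha_n$, and $|\eta_n|\le C+|E\Delta w_n|$. The measure $|E\Delta w|\Ld$ has density zero at a.e.\ point of $S$. Hence \eqref{birth} and the claim give, for all small $r$ and all large $n$, with $B=B_r(x)$,
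\begin{gather*}
\hd(\Gamma_n(t')\cap B)\le(1+\delta)\omega_{d-1}r^{d-1},\qquad|E_{\Gamma_n(t')}\hat v_n|(B)\le C\delta r^{d-1},\\
\int_B|\hat v_n-z\chi_{B^+}|\wedge1\dd y\le\delta r^d.
\end{gather*}
Here $C$ depends only on $d$ and $K$. For $\delta$ small, Theorem \ref{thm:flat} applies. Since $\Gamma_n(t')\subset\Gamma_n(t)$, the proof is complete.
\end{proof}

\begin{lemma}\label{lem:stab}
For every $t\in[0,T]$, inequality \eqref{stable2} holds with $e=e(t)$ and $\Gamma=\Gamma(t)$.
\end{lemma}

\begin{proof}
Fix a pair $(v,\eta)$ and a small $\e>0$, and let $J:=J_v\cap\Gamma(t)$. For $x\in J$ let $v^x$ be the function equal to $v^\pm(x)$ on the two half-spaces determined by $x$ and $\nu_v(x)$. At a.e.\ $x\in J\cap\partial\Omega$ the boundary has a tangent plane. There we take $\nu_v(x)$ to be the inner normal, so that $v^-(x)=0$.

For a.e.\ $x\in J$ there are arbitrarily small balls $B=B_r(x)\subset\subset U$, with $r<\e$, to which Lemma \ref{lem:sep} applies and such that:
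\begin{enumerate}
\item[(i)] $r^{d-1}\le C\hd(J\cap B)$;
\item[(ii)] $v$ is approximately continuous $\hd$-a.e.\ on $\partial B$, and $\int_{\partial B}|v-v^x|\wedge1\dd\hd\le\e r^{d-1}$;
\item[(iii)] either $B\subset\Omega$, or $x\in\partial\Omega$, $\hd(B\cap\partial\Omega)\le(\omega_{d-1}+\e)r^{d-1}$, and $\overline B\cap\partial\Omega$ lies in the slab $\{y:|(y-x)\cdot\nu_v(x)|\le\e r\}$.
\end{enumerate}
Property (ii) follows from the definition of jump point by integration in polar coordinates. By the Vitali--Besicovitch theorem, finitely many such balls $B_j=B_{r_j}(x_j)$, with disjoint closures, cover $J$ up to a set of measure $\e$. By (i) we have $\sum_jr_j^{d-1}\le C$, hence $\Ld(\bigcup_jB_j)\le C\e$.

For large $n$ let $A_{n,j}$ be the open part of $B_j$ lying above the graph given by Lemma \ref{lem:sep}, in the direction $\nu_v(x_j)$. Define $\tilde v_n:=v$ outside the balls, $\tilde v_n:=v^+(x_j)$ on $A_{n,j}\cap\Omega$, and $\tilde v_n:=v^-(x_j)$ on the rest of $B_j$. Then $\tilde v_n\in GBD(U)$ vanishes on $U\setminus\overline\Omega$. Its jump set in $B_j$ lies in the union of the graph and of $A_{n,j}\cap\partial\Omega$.

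The last set is small. Indeed, let $x_j\in\partial\Omega$. Among the lines with direction $\nu_v(x_j)$, a family of measure at least $(\omega_{d-1}-C\e)r_j^{d-1}$ crosses the whole slab inside $B_j$ and meets the graph at a point of $\Gamma_n(t)\subset\overline\Omega$. Each of these lines contains a point of $B_j\cap\partial\Omega$ on or below the graph. Hence (iii) gives $\hd(A_{n,j}\cap\partial\Omega)\le C\e r_j^{d-1}$.

Outside the slab we have $\tilde v_n=v^{x_j}$ in $B_j$, and the slab meets $\partial B_j$ in a set of measure at most $C\e r_j^{d-1}$. Using (ii) we obtain, for large $n$,
\[
m_{\Gamma_n(t)}(\tilde v_n,\eta)(U)\le m_{\Gamma(t)}(v,\eta)(U)+C\int_{\bigcup_jB_j}|\eta|\dd x+C\e.
\]
The stability of $Y_n(t)$ reads $0\le\langle e_n(t),\eta\rangle+Q(\eta)+m_{\Gamma_n(t)}(\tilde v_n,\eta)(U)$. We conclude by letting $n\to\infty$ and then $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
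Let $s<t$, with at least one of them in $I$. Let $v:=v_{s,t}$ and let $\eta$ be the weak limit of $\eta_n$. Recall that $\partial^*\PP_s\cup\partial^*\PP_t\subset\Gamma(t)$. By Proposition \ref{prop:lsc} and \eqref{zeroone}, the mutually singular measures $H(\mu^d_v-\eta)$ and $|[v]|\hd\mres(J_v\setminus\Gamma(t))$ are both bounded by $\alpha_t-\alpha_s$. Hence $v\in GBD(U;\Gamma(t))$ and
\begin{equation}\label{final}
H(E_{\Gamma(t)}v-\eta)\le\alpha_t-\alpha_s.
\end{equation}
Taking $s=0$ we see that $u(t)\in GBD(U;\Gamma(t))$. We define $p(t)$ by \eqref{kinem}, and obtain a state $Y(t)$ for $w(t)$, with $Y(0)=Y_0$. It is stable by Lemma \ref{lem:stab}.

The measure $E_{\Gamma(t)}v-\eta$ is the plastic part of the increment from $Y(s)$ to $Y(t)$. By \eqref{triangle}, inserting a point of $I$, we see that \eqref{final} holds for all $s<t$. Therefore $\mathcal{D}(t)\le(\alpha_t+\beta_t)(\overline U)-\hd(\Gamma_0)$, and \eqref{denergy} gives
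\[
Q(e(t))+\mathcal{D}(t)\le Q(e_0)+\int_0^t\langle e,E\dot w\rangle\dd\tau.
\]
Conversely, we test the stability of $Y(s)$ with the increment from $Y(s)$ to $Y(t)$. By \eqref{rho},
\[
Q(e(t))+\mathfrak{d}(Y(s),Y(t))\ge Q(e(s))+\int_s^t\langle e,E\dot w\rangle\dd\tau-\rho(s,t).
\]
Summing over fine subdivisions and using \eqref{sumrho}, we obtain the opposite inequality. This proves (c) of Definition \ref{def:evol}.
\end{proof}

\begin{remark}
Since the energy balance holds, nothing is lost in the passage to the limit in \eqref{denergy}. Hence, for every $t$, we have $e_n(t)\to e(t)$ strongly in $L^2$ and $\hd\mres\Gamma_n(t)\wto\hd\mres\Gamma(t)$ weakly$^*$.
\end{remark}

\section{Growth by jumps}\label{sec:jump}

We now drop (R1) and (R2) and prove Theorem \ref{thm:jump}. The first step is to show that new cracks open by a definite amount. If $K$ is compact, a small opening can simply be replaced by plastic slip. This is impossible if the plastic strain must be trace-free. We therefore use the following lemma, whose proof follows the iteration scheme of Alberti's Lusin theorem for gradients \cite{Alberti}.

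\begin{lemma}\label{lem:lusin}
Let $F$ be a compact rectifiable set of finite measure, let $O\supset F$ be open, and let $z\colon F\to\Rd$ be continuous, with $|z|\le m$. There is $\Psi\in C_c(O;\Rd)\cap W^{1,1}(O;\Rd)$ such that
\[
{\rm div}\,\Psi=0,\qquad\hd(F\cap\{\Psi=z\})\ge\tfrac12\hd(F),\qquad\|\nabla\Psi\|_{L^1}\le Cm\,\hd(F),
\]
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
We may assume that $m$ and $\hd(F)$ are positive. Fix an open set $O'$ with $F\subset O'\subset\subset O$. We first show that for every $\e\in(0,1)$ there is a constant $L(\e)$, depending also on $d$, with the following property. For every $m'>0$ there are a divergence-free $\psi\in C^\infty_c(O';\Rd)$ and a compact set $F'\subset F$ such that
\begin{gather*}
\hd(F\setminus F')\le\e\hd(F),\qquad|\psi-z|\le m'\ \text{ on }F',\\
\|\psi\|_{L^\infty}\le L(\e)m,\qquad\|\nabla\psi\|_{L^1}\le L(\e)m\,\hd(F).
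\end{gather*}
Choose $\vartheta<1$ with $\vartheta^{d-1}>1-\e/2$, and $\varphi\in C^\infty_c(B_1)$ equal to $1$ near $\overline B_\vartheta$. For $b\in\Rd$, the field
\[
(\psi_b)_k(x):=\frac1{d-1}\sum_{l=1}^d\partial_l\big(\varphi(x)(b_kx_l-b_lx_k)\big)
\]
is divergence-free and equals $b$ on $\overline B_\vartheta$. The set $F$ has density one at almost all of its points. Hence there are finitely many disjoint balls $B_{r_j}(x_j)\subset O'$, centred on $F$, such that $\sum_jr_j^{d-1}\le C\hd(F)$, the oscillation of $z$ in each ball is at most $m'$, and $F':=F\cap\bigcup_j\overline B_{\vartheta r_j}(x_j)$ has the required measure. We take $\psi(x):=\sum_j\psi_{z(x_j)}((x-x_j)/r_j)$.

Now let $\e_k:=2^{-k-1}$ for $k\ge1$, let $m_1:=m$, and for $k\ge2$ choose $m_k>0$, tending to $0$, with $L(\e_k)m_k\le2^{-k}m$. Starting from $F_1:=F$, apply the construction to $z-\sum_{l<k}\psi_l$ on $F_k$, with parameters $\e_k$, $m_k$, and $m'=m_{k+1}$. This defines $\psi_k$ and $F_{k+1}$. The series $\Psi:=\sum_k\psi_k$ converges uniformly and in $W^{1,1}$, satisfies the required bound, and equals $z$ on $\bigcap_kF_k$.
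\end{proof}

\begin{proposition}\label{prop:open}
There is $c_0>0$, depending only on $d$ and $K$, with the following property. If $Y$ is stable, $\Gamma'\supset\Gamma$ is a crack, and $(v,\eta,q)\in A(\Gamma',0)$, then
\[
\hd\big(\{x\in\Gamma'\setminus\Gamma:|[v](x)|\le c_0\}\big)\le4\big(Q(e+\eta)-Q(e)+H(q)(U)+\hd(\Gamma'\setminus\Gamma)\big).
\]
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set on the left-hand side, let $\Phi$ be the bracket on the right-hand side, and let $\e>0$. By rectifiability and Lusin's theorem, $\Sigma$ is covered up to measure $\e$ by finitely many disjoint compact sets $F_j\subset\Sigma$ with the following properties. Each $F_j$ lies either in $\Omega$ or in $\partial\Omega$. It lies in the boundary of a Lipschitz open set $\Omega_j\subset\Omega$, with $\Omega_j=\Omega$ in the second case. Finally $[v]$, oriented by the inner normal of $\Omega_j$, is continuous on $F_j$. Choose disjoint open sets $O_j$ with $F_j\subset O_j\subset\subset U$ and $\sum_j\hd(O_j\cap\partial\Omega_j\setminus F_j)\le\e$.

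Let $\Psi_j$ be given by Lemma \ref{lem:lusin} for $F_j$, $O_j$, and $z=[v]$, and let $F_j':=F_j\cap\{\Psi_j=[v]\}$. Set
\begin{gather*}
\hat v:=v-\sum_j\chi_{\Omega_j}\Psi_j,\qquad\hat\Gamma:=\Big(\Gamma'\cup\bigcup_j(O_j\cap\partial\Omega_j)\Big)\setminus\bigcup_jF'_j,\\
\hat q:=q\mres(U\setminus\hat\Gamma)-\sum_j\chi_{\Omega_j}E\Psi_j.
\end{gather*}
The function $\hat v$ has no jump on $F'_j$, and $E\Psi_j$ is trace-free. Hence $(\hat v,\eta,\hat q)\in A(\hat\Gamma,0)$, and $\hat\Gamma\supset\Gamma$. By \eqref{stable},
\[
0\le\Phi+Cc_0\hd(\Sigma)+\e-\tfrac12(\hd(\Sigma)-\e).
\]
We choose $c_0:=1/(4C)$ and let $\e\to0$.
\end{proof}

The second step is a rigidity estimate in which one exceptional set serves for arbitrarily many functions. The choice of a good simplex is borrowed from \cite{CCF}.

\begin{lemma}\label{lem:simul}
There are $\delta_0,C>0$, depending only on $d$, such that the following holds for $\delta\le\delta_0$. Let $M$ be the graph of a $\delta$-Lipschitz function on $\R^{d-1}$ vanishing at $0$, and let $\Gamma\subset B_1$ be rectifiable, with $\hd(\Gamma\setminus M)\le\delta$. Let $v_1,\dots,v_N\in GBD(B_1;\Gamma)$ satisfy
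\[
E_\Gamma v_i=\eta_i+q_i,\qquad\sum_{i=1}^N\Big(\int_{B_1}|\eta_i|^2\dd x+|q_i|(B_1)\Big)\le\delta.
\]
Then there are rigid motions $a_i$ and a set $M'\subset M\cap B_{1/8}$, with $\hd(M\cap B_{1/8}\setminus M')\le C\delta^{1/2}$, such that $|[v_i]-a_i|\le C\delta^{1/4}$ on $M'$ for every $i$. Here jumps are oriented upwards.
\end{lemma}

\begin{proof}
Call a line {\it exceptional} if it meets $\Gamma\setminus M$, or if for some $i$ the variation outside $\Gamma$ of the slice of $v_i$ exceeds $\delta^{1/4}$. In the second case, by \eqref{slice}, the quantity $\int|(\eta_i)^\xi_y|^2\dd t+|(q_i)^\xi_y|(\R)$ is at least $\delta^{1/2}/C$. Hence, in each direction, the exceptional lines have measure at most $C\delta^{1/2}$.

The sets $R^\pm:=\{x\in B_1:\pm x_d>1/4\}$ are convex and disjoint from $M$. Call a pair $(x,y)\in R^+\times R^+$ {\it good} if
\[
|(v_i(x)-v_i(y))\cdot(x-y)|\le2\delta^{1/4}\quad\text{for every }i.
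\]
For fixed $x-y$, almost every pair that is not good lies on an exceptional line. So these pairs form a set of measure at most $C\delta^{1/2}$.

Fix $d+1$ small balls in $R^+$ such that the simplices with one vertex in each ball are uniformly non-degenerate. By Fubini's theorem and Chebyshev's inequality, we can choose vertices $y_0,\dots,y_d$ such that all pairs $(y_l,y_m)$ are good, and all pairs $(x,y_l)$ are good for $x$ outside a set $Z^+\subset R^+$ with $\Ld(Z^+)\le C\delta^{1/2}$. The affine map that agrees with $v_i$ at the vertices has symmetric gradient of norm at most $C\delta^{1/4}$. Hence there is a rigid motion $a^+_i$ with $|v_i-a^+_i|\le C\delta^{1/4}$ at the vertices. For $x\in R^+\setminus Z^+$ it follows that $|(v_i(x)-a_i^+(x))\cdot(x-y_l)|\le C\delta^{1/4}$ for all $l$. Since the vectors $y_l-y_0$ form a basis, we get
\[
|v_i-a^+_i|\le C\delta^{1/4}\quad\text{on }R^+\setminus Z^+,\text{ for every }i.
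\]
We define $a^-_i$ and $Z^-$ in the same way.

Fix a basis of unit vectors $\xi_l$ with $\xi_l\cdot e_d\ge9/10$. A line with direction $\xi_l$ through a point $x\in M\cap B_{1/8}$ meets $M$ only at $x$, and meets each of the sets $R^\pm$ in a segment of length at least $1/4$. Outside a family of measure $C\delta^{1/2}$, such a line is not exceptional and meets both sets $R^\pm\setminus Z^\pm$ in positive length. As $a_i^\pm\cdot\xi_l$ is constant on the line, we obtain
\[
\big|\big([v_i](x)-(a^+_i-a^-_i)(x)\big)\cdot\xi_l\big|\le C\delta^{1/4}\quad\text{for every }i.
\]
The projections $\pi^{\xi_l}$ are bi-Lipschitz on $M$, so the lemma holds with $a_i:=a^+_i-a^-_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jump}]
Let $(v_{s,t},\eta_{s,t},q_{s,t})$ be the increment from $Y(s)$ to $Y(t)$, and let $V:=\mathcal{D}+W$. Since $\mathfrak{d}(Y(s),Y(t))\le\mathcal{D}(t)-\mathcal{D}(s)$, Lemma \ref{lem:two} gives
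\begin{equation}\label{qv}
\|\eta_{s,t}\|^2+\|e(t)-e(s)\|^2\le C(V(t)-V(s)).
\end{equation}
Hence $e$ has one-sided limits everywhere and is continuous outside a countable set. For $\lambda\ge0$ put
\[
\Phi_{s,t}(\lambda):=Q(e(s)+\lambda\eta_{s,t})-Q(e(s))+\lambda H(q_{s,t})(U)+\ell(t)-\ell(s).
\]
Stability, the energy balance, and \eqref{rho} give
\begin{equation}\label{Phist}
\Phi_{s,t}\ge0,\qquad\Phi_{s,t}(1)\le\rho(s,t).
\end{equation}

{\it Step 1: the jumps.} Let $s\uparrow\tau$ and $t\downarrow\tau$, keeping $s=0$ if $\tau=0$ and $t=T$ if $\tau=T$. Then $\rho(s,t)\to0$, and the leading and constant coefficients of the quadratic polynomial $\Phi_{s,t}$ converge to the two sides of \eqref{onejump}. By \eqref{Phist} the limit polynomial exists, is non-negative on $[0,+\infty)$, and vanishes at $1$. It is therefore a multiple of $(\lambda-1)^2$, which proves \eqref{onejump}.

\smallskip
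{\it Step 2: a typical point of continuous growth.} Let $I_k$ be the dyadic subdivisions of $[0,T]$, with union $I$. For $x\in\Gamma(T)\setminus\Gamma(0)$ let $\tau(x):=\inf\{t\in I:x\in\Gamma(t)\}$. The image of $\hd\mres(\Gamma(T)\setminus\Gamma(0))$ under $\tau$ is the Stieltjes measure of $\ell$. Let $G$ be the set of those $x$ for which $\ell$ is continuous at $\tau(x)$. For every Borel set $G'\subset G$, the function $t\mapsto\hd(G'\cap\Gamma(t))$ is continuous. We have to prove that $\hd(G)=0$, and we suppose the contrary.

By \eqref{triangle} the measures $\sum_{I_k}H(q_{s,t})$ increase with $k$ to a bounded measure $\alpha$. By \eqref{qv}, along a subsequence, the measures $\sum_{I_k}|\eta_{s,t}|^2\Ld$ converge weakly$^*$ to a bounded measure $\gamma$. Almost every $x_0\in G$ lies on a $C^1$ hypersurface $M$ such that, with $B_r:=B_r(x_0)$,
\begin{gather*}
\hd(B_r\cap\Gamma(T)\setminus M)+\hd(B_r\cap M\setminus G)+\alpha(B_r\setminus\Gamma(T))=o(r^{d-1}),\\
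\gamma(\overline B_r)=O(r^{d-1}).
\end{gather*}
Fix such a point and a small $\delta>0$, which will depend only on $d$ and $c_0$. We apply Lemma \ref{lem:simul}, in rotated coordinates, to the functions $v_{s,t}(x_0+r\,\cdot)$ for all intervals of $I_k$, with the crack $\Gamma(T)$ rescaled in the same way. The sum in that lemma is at most
\[
r^{2-d}\sum_{I_k}\int_{B_r}|\eta_{s,t}|^2\dd x+Cr^{1-d}\alpha(B_r\setminus\Gamma(T)).
\]
We can thus fix $r$ so small that the lemma applies for all large $k$.

Let $m_0:=\hd(M\cap B_{r/8})$, which is comparable to $r^{d-1}$. We obtain sets $M_k\subset M\cap B_{r/8}$, with $\hd(M_k)\ge\frac9{10}m_0$, and rigid motions $a_{s,t}$ such that
\begin{equation}\label{close}
|[v_{s,t}]-a_{s,t}|\le C\delta^{1/4}\quad\text{on }M_k,\text{ for every interval of }I_k.
\end{equation}
We may also assume that $G_0:=G\cap M\cap B_{r/8}$ has measure at least $\frac9{10}m_0$. By continuity there is $\bar t\in I$ such that
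\begin{equation}\label{half}
\hd(G_0\cap\Gamma(\bar t))\ge\tfrac25m_0,\qquad\hd(G_0\setminus\Gamma(\bar t))\ge\tfrac25m_0.
\end{equation}

{\it Step 3: the contradiction.} Let $k$ be large, and consider the intervals $[s,t]$ of $I_k$ with $t\le\bar t$. Call such an interval {\it quiet} if $|q_{s,t}|(U)\le\delta m_0/20$. Outside $\Gamma(\bar t)$ the jump of $v_{s,t}$ is plastic slip, so for a quiet interval
\[
\int_{G_0\setminus\Gamma(\bar t)}|[v_{s,t}]|\dd\hd\le\sqrt2\,|q_{s,t}|(U)\le\frac{\delta m_0}{10}.
\]
By \eqref{half} we then have $|[v_{s,t}]|\le\delta$ on a subset of $M_k$ of measure at least $m_0/5$. From \eqref{close} and the rescaled form of \eqref{rigid} we deduce that $|a_{s,t}|\le C\delta^{1/4}$ on $B_r$. Hence $|[v_{s,t}]|\le C\delta^{1/4}\le c_0$ on all of $M_k$, if $\delta$ was chosen small enough. Proposition \ref{prop:open} and \eqref{Phist} now give
\[
\hd(M_k\cap\Gamma(t)\setminus\Gamma(s))\le4\rho(s,t)\quad\text{for every quiet interval}.
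\]

The number of the other intervals is bounded independently of $k$, because $\alpha$ is bounded. On each of them $\hd(G_0\cap\Gamma(t)\setminus\Gamma(s))$ tends to $0$, uniformly as $k\to\infty$, by uniform continuity. Summing over all intervals and using \eqref{sumrho}, we find that $\hd(M_k\cap G_0\cap\Gamma(\bar t))\to0$. By \eqref{half}, however, this measure is at least $\frac3{10}m_0$. Hence $\hd(G)=0$, and the theorem is proved.
\end{proof}

\end{document}
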